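\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ie}{\emph{i.e.}\ }
\newcommand{\cf}{\emph{cf.}\ }
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\we}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\fib}{\mathbf{i}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cs}{\mathcal{S}}
\DeclareMathOperator{\Tria}{Tria}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Right bounded recollement data without lifting}
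\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicol\'as and Saor\'in characterized, by means of two sets of objects, when
the right bounded derived category of a dg category is a recollement of two
categories of the same kind. We give a short proof of their result (Theorem
\ref{dg}) in which no recollement is lifted to the unbounded level. It also
shows that their two hypotheses of exhaustive generation follow from the
remaining ones. Their corrected form of K\"onig's criterion for ordinary
algebras (Theorem \ref{algebras}) is obtained in the same way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}

S.~K\"onig \cite{Konig} proposed to detect recollements of the right bounded
derived category of an algebra by means of two complexes. P.~Nicol\'as and
M.~Saor\'in found a criterion valid for all small dg categories
\cite[Theorem 1]{NS}, and deduced from it a corrected form of K\"onig's
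statement \cite[Theorem 2]{NS}; see also \cite[Chapter 6]{Thesis}.

Both implications of their criterion are proved through a recollement of the
unbounded derived category. This calls for a lifting theory, for superperfect
objects, for Brown representability with respect to perfect generators, and
for the theorem that the localizing subcategory generated by an arbitrary set
of dg modules is an aisle. The case of algebras requires in addition a
construction of filtrations with controlled supports. Lifting and restriction
have since been studied further \cite{AKLY,SZ,CCZ}, but we know of no other
proof of the criterion for dg categories.

The proof below needs none of those tools. A set $\cs$ of dg modules has a
tensor-Hom adjunction, and the two boundedness conditions of \cite{NS} make
this adjunction restrict to the right bounded categories. The adjoints
required for a recollement are therefore available from the start. Moreover,
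although right bounded categories lack some coproducts, each of them is the
union of the shifts of one aisle, which has all coproducts. Ordinary
d\'evissage inside that aisle does the rest.

The closest model is P.~J\o rgensen's criterion \cite{Jorgensen} for
\emph{unbounded} derived categories of dg algebras, and we glue two
adjunctions as he does. The d\'evissage goes back to B.~Keller
\cite[Lemma 4.2]{Keller94}; for related criteria of full faithfulness at the
unbounded level, see \cite[section 4]{NS14}. Other borrowed ideas are credited
where they occur.

\subsection{Outline of the paper}

Section \ref{prelim} contains the definitions and the standard facts that we
quote. In section \ref{presentations} we determine which sets of objects are
the image of the representable modules under a fully faithful left adjoint
(Proposition \ref{one}), and when two such functors belong to a recollement
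(Proposition \ref{two}). In section \ref{recollements} we read off Theorem
\ref{dg}, and we obtain Theorem \ref{algebras} by a truncation argument. No
result of \cite{NS} is used in the proofs.

\section{Notation and preliminary results}\label{prelim}

\subsection{Notation}

Everything is linear over a commutative ring. Dg categories and coproducts are
small, modules are right modules, and subcategories are full. We write $\im F$
for the essential image of a functor $F$. An object $S$ is \emph{compact} in
an additive category $\cd$ if $\cd(S,?)$ preserves the coproducts that exist
in $\cd$.

Let $\cs$ be a set of objects in a triangulated category $\cd$ with
coproducts. Its closure under $?[1]$, extensions and coproducts is
$\Susp(\cs)$; allowing also $?[-1]$ gives $\Tria(\cs)$. Our orthogonals take
all shifts into account:
\[\cs^{\bot}:=\{M\in\cd\mid \cd(S[n],M)=0\text{ for all }S\in\cs,\ n\in\Z\}.\]
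Every morphism from an object of $\Tria(\cs)$ to an object of $\cs^{\bot}$
vanishes. The set $\cs$ \emph{generates} $\cd$ if $\cs^{\bot}=0$.

Let $F$ be a triangle functor, defined on a triangulated subcategory
containing $\Susp(\cs)$ and with values in a triangulated category with
coproducts, which commutes with coproducts of objects of $\Susp(\cs)$. Then
$F(\Susp(\cs))\subseteq\Susp(F\cs)$. Also, a morphism between two such
triangle functors is invertible on $\Susp(\cs)$ once it is invertible on
$\cs$. In both cases, the objects with the required property are closed under
$?[1]$, extensions and coproducts. We refer to these two facts as
\emph{d\'evissage}.

\subsection{Recollement data}\label{data}

Let $F$ be a fully faithful triangle functor with values in $\cd$ and with a
right adjoint $G$. The unit is invertible, so $G$ inverts the counit. Hence
each $M\in\cd$ lies in a triangle
\begin{equation}\label{counit}
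FGM\ra M\ra M'\ra FGM[1]\qquad\text{with }GM'=0,
\end{equation}
and $(\im F,\Ker G)$ is a t-structure on $\cd$.

We use the usual description of recollements by two adjacent t-structures, or
TTF triples (\cite[1.4.4]{BBD}, \cite[section 9.2]{Neeman}), in the following
form. Two triangle functors $i_*:\cd'\ra\cd$ and $j_!:\cd''\ra\cd$ are part of
a diagram expressing $\cd$ as a \emph{recollement of $\cd'$ and $\cd''$} if
and only if they are fully faithful, they have right adjoints $i^!$ and $j^*$,
and
\[\im i_*=\Ker j^*.\]
In a recollement, $j^*$ has in turn a right adjoint $j_*$.

\subsection{Right bounded derived categories}\label{right bounded}

Let $\ca$ be a dg category, $\cd\ca$ its derived category, and $A^{\we}$ the
module represented by $A\in\ca$. Put
\[\cd^{\leq n}\ca:=\Susp(\{A^{\we}\}_{A\in\ca})[-n],\qquad
\cd^-\ca:=\bigcup_{n\in\Z}\cd^{\leq n}\ca,\]
and let $\cd^{>n}\ca$ consist of the modules without cohomology in degrees
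$\leq n$. By \cite[Theorem 2.2]{Souto} (\cf also \cite[Theorem A.1]{AJS}),
$\cd^{\leq n}\ca$ is an aisle with coaisle $\cd^{>n}\ca$. In particular it is
closed under direct summands, and its inclusion has a right adjoint
$\tau^{\leq n}$. For an ordinary algebra this is the usual t-structure.

Given a set $\cs$ of objects of a triangulated category $\cd$, call
\emph{$\cs$-cellular} the finite iterated extensions of coproducts of objects
$S[i]$ with $S\in\cs$ and $i\geq0$. In the terminology of \cite{NS}, $\cd$ is
\emph{exhaustively generated to the left} by $\cs$ if every family of
$\cs$-cellular objects has a coproduct in $\cd$, and every object of $\cd$ is,
up to a shift, the cone of an endomorphism of a countable coproduct of
$\cs$-cellular objects. Triangle equivalences preserve this property.

The theorem of \cite{Souto} also says that each object of $\cd^{\leq0}\ca$ is
the Milnor colimit of a sequence of $\{A^{\we}\}_{A\in\ca}$-cellular objects
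$M_n$, \ie the cone of the endomorphism $1-\text{shift}$ of $\coprod_nM_n$.
Thus $\cd^-\ca$ is exhaustively generated to the left by the representable
modules.

The next lemma is essentially \cite[Lemma 2]{NS}. We shorten the proof of 1)
and keep the idea of the proof of 2).

\begin{lemma}\label{coproducts}
Let $\cl$ be a triangulated subcategory of $\cd\ca$ closed under coproducts,
for instance $\cd\ca$ itself.
\begin{enumerate}[1)]
\item A coproduct in $\cl\cap\cd^-\ca$ is also a coproduct in $\cd\ca$.
\item For $P\in\cd^-\ca$, compactness in $\cd^-\ca$ and compactness in
$\cd\ca$ are equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Let $M\in\cd^{\leq n}\ca$ be the coproduct of a family $(M_i)$ in
$\cl\cap\cd^-\ca$. Each $M_i$ is a direct summand of $M$, so it lies in
$\cd^{\leq n}\ca$. The coproduct formed in $\cd\ca$ therefore lies in
$\cl\cap\cd^{\leq n}\ca$, and so it is canonically isomorphic to $M$.

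2) By 1), compactness in $\cd\ca$ implies compactness in $\cd^-\ca$. For the
converse, choose $n$ with $P\in\cd^{\leq n}\ca$, so that
$(\cd\ca)(P,?)\cong(\cd^-\ca)(P,\tau^{\leq n}?)$. The functor
$\tau^{\leq n}:\cd\ca\ra\cd^-\ca$ preserves coproducts, because both
$\cd^{\leq n}\ca$ and $\cd^{>n}\ca$ are closed under them.
\end{proof}

\subsection{The adjunction attached to a set}

Let $\cs$ be a set of objects of $\cd\ca$. Choose a fibrant (in particular,
homotopically injective) replacement $\fib S$ of each $S\in\cs$. Let $\ce$ be
the dg category formed by these modules and their Hom complexes, and let $X$
be the bimodule $X(A,\fib S):=(\fib S)(A)$. There is an adjoint pair of
triangle functors (\cite[section 6]{Keller94}, \cite[section 3]{Keller06})
\[L:=\;?\otimes^{\mathbf L}_{\ce}X:\cd\ce\ra\cd\ca,\qquad
R:=\mathbf{R}\mathcal{H}om_{\ca}(X,?):\cd\ca\ra\cd\ce.\]
By construction $L((\fib S)^{\we})\cong S$, and the unit $\eta:1\ra RL$ is
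invertible on representable modules, so that $RS\cong(\fib S)^{\we}$.
Moreover, naturally in $M$,
\begin{equation}\label{cohomology}
H^n(RM)(\fib S)\cong(\cd\ca)(S,M[n]).
\end{equation}
In particular $\Ker R=\cs^{\bot}$.

\section{Presentations of sets of objects}\label{presentations}

\subsection{Bounds}

Fix a dg category $\ca$ and a set $\cs$ of objects of $\cd^-\ca$, with $\ce$,
$L$, $R$ and $\eta$ as above.

\begin{definition}[\cite{NS}]
The set $\cs$ is \emph{right bounded} if a single $\cd^{\leq n}\ca$ contains
it. It is \emph{dually right bounded} if $R(\cd^-\ca)\subseteq\cd^-\ce$.
\end{definition}

The following lemma serves for both implications of the criterion.

\begin{lemma}\label{key}
If $\cs$ is right bounded and its objects are compact in
$\Tria(\cs)\cap\cd^-\ca$, then
\[L(\cd^{\leq0}\ce)\subseteq\Susp(\cs)\subseteq\cd^-\ca,\qquad
R(\Susp(\cs))\subseteq\cd^{\leq0}\ce,\]
and $\eta$ is invertible on $\cd^-\ce$.
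\end{lemma}
\begin{proof}
As $\cs$ is right bounded, each $\Susp(\cs)[n]$ is contained in
$\Tria(\cs)\cap\cd^-\ca$. It is also closed under the coproducts of $\cd\ca$.
So compactness and \eqref{cohomology} show that $R$ commutes with coproducts
of objects of $\Susp(\cs)$. The left adjoint $L$ commutes with all coproducts.
Since $L$ and $R$ interchange the representable modules and the objects of
$\cs$, d\'evissage gives $L(\cd^{\leq0}\ce)\subseteq\Susp(\cs)$ and
$R(\Susp(\cs))\subseteq\cd^{\leq0}\ce$.

By the first of these inclusions, $RL$ commutes with coproducts of objects of
$\cd^{\leq0}\ce$. By d\'evissage again, $\eta$ is invertible on
$\cd^{\leq0}\ce$, and hence on all its shifts.
\end{proof}

\subsection{Existence of presentations}

\begin{definition}
A \emph{presentation} of $\cs$ is a fully faithful triangle functor
$F:\cd^-\cb\ra\cd^-\ca$, where $\cb$ is a dg category, such that $F$ has a
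right adjoint and the objects $F(B^{\we})$, $B\in\cb$, are up to isomorphism
exactly those of $\cs$.
\end{definition}

We do not ask that $F$ come from a bimodule. The next result sharpens
\cite[Proposition 5]{NS}, in which exhaustive generation is a hypothesis.

\begin{proposition}\label{one}
For a set $\cs$ of objects of $\cd^-\ca$, these assertions are equivalent:
\begin{enumerate}[1)]
\item $\cs$ has a presentation.
\item $\cs$ is right bounded and dually right bounded, and its objects are
compact in $\Tria(\cs)\cap\cd^-\ca$.
\end{enumerate}
When they hold, $\Tria(\cs)\cap\cd^-\ca$ is exhaustively generated to the left
by $\cs$, and every presentation $F$ of $\cs$, with right adjoint $G$,
satisfies
\begin{equation}\label{image}
\im F=\Tria(\cs)\cap\cd^-\ca,\qquad \Ker G=\cs^{\bot}\cap\cd^-\ca.
\end{equation}
\end{proposition}
\begin{proof}
$2)\Rightarrow1)$ By Lemma \ref{key} and dual right boundedness, $L$ and $R$
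restrict to an adjoint pair between $\cd^-\ce$ and $\cd^-\ca$ whose unit is
invertible. So the restriction of $L$ is a presentation.

$1)\Rightarrow2)$ Let $F:\cd^-\cb\ra\cd^-\ca$ be any presentation, with right
adjoint $G$. We prove the final assertions along the way. Every object of
$\cs$ is a direct summand of the single object $F(\coprod_{B\in\cb}B^{\we})$
of $\cd^-\ca$, so $\cs$ is right bounded. The left adjoint $F$ takes
coproducts of objects of $\cd^{\leq0}\cb$ to coproducts in $\cd^-\ca$, and
these are coproducts in $\cd\ca$ by Lemma \ref{coproducts}. D\'evissage gives
$F(\cd^{\leq0}\cb)\subseteq\Susp(\cs)$, whence
\begin{equation}\label{susp}
\im F\subseteq\bigcup_{n\in\Z}\Susp(\cs)[n]\subseteq\Tria(\cs).
\end{equation}

By adjunction $H^n(GM)(B)\cong(\cd\ca)(F(B^{\we}),M[n])$, which proves the
formula for $\Ker G$. Thus, for $M\in\cd^-\ca$, the triangle \eqref{counit}
has $M'\in\cs^{\bot}$. We use this triangle twice.

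First, if $M\in\Tria(\cs)\cap\cd^-\ca$, then
$M'\in\Tria(\cs)\cap\cs^{\bot}=0$ and so $M\in\im F$. Hence $F$ is a triangle
equivalence from $\cd^-\cb$ onto $\Tria(\cs)\cap\cd^-\ca$. The representable
modules are compact in $\cd^-\cb$ (Lemma \ref{coproducts}) and generate it
exhaustively to the left (subsection \ref{right bounded}). The equivalence
transfers both properties to $\cs$.

Second, for an arbitrary $M\in\cd^-\ca$ we have $RM'=0$, so that
$RM\cong R(FGM)$. The hypotheses of Lemma \ref{key} have now been checked, and
together with \eqref{susp} that lemma gives $R(FGM)\in\cd^-\ce$. Therefore
$\cs$ is dually right bounded.
\end{proof}

The implication $1)\Rightarrow2)$ holds for every choice of fibrant
replacements, so assertion 2) does not depend on this choice.

\subsection{Gluing two presentations}

\begin{proposition}\label{two}
Let $j_!:\cd^-\cc\ra\cd^-\ca$ and $i_*:\cd^-\cb\ra\cd^-\ca$ be presentations
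of sets $\cp$ and $\cq$, respectively. These assertions are equivalent:
\begin{enumerate}[1)]
\item $i_*$ and $j_!$ are part of a recollement.
\item $\cp$ consists of compact objects of $\cd\ca$, $\cq\subseteq\cp^{\bot}$
and $\cp^{\bot}\cap\cq^{\bot}=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $j^*$ and $i^!$ be the right adjoints. By subsection \ref{data} and
\eqref{image}, assertion 1) means that $\im i_*=\cp^{\bot}\cap\cd^-\ca$.

$1)\Rightarrow2)$ We have $\cq\subseteq\im i_*\subseteq\cp^{\bot}$. The
triangle \eqref{counit} for $j_!$ exhibits each $A^{\we}$ as an extension of
an object of $\im i_*\subseteq\Tria(\cq)$ by an object of
$\im j_!\subseteq\Tria(\cp)$. So an object of $\cp^{\bot}\cap\cq^{\bot}$
receives no non-zero morphism from any $A^{\we}[n]$, and is therefore zero.
Finally, $j^*$ preserves coproducts because it has a right adjoint. Hence so
does
\[(\cd^-\ca)(j_!(C^{\we}),?)\cong(\cd^-\cc)(C^{\we},j^*?)\]
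for each $C\in\cc$, and $j_!(C^{\we})$ is compact in $\cd\ca$. Here Lemma
\ref{coproducts} is applied first to $\cc$ and then to $\ca$.

$2)\Rightarrow1)$ The triangulated subcategory $\cp^{\bot}$ contains $\cq$,
and by compactness it is closed under coproducts. So
$\im i_*\subseteq\Tria(\cq)\subseteq\cp^{\bot}$. Conversely, take
$M\in\cp^{\bot}\cap\cd^-\ca$. In the triangle
\[i_*i^!M\ra M\ra M'\ra i_*i^!M[1]\]
the first two terms lie in $\cp^{\bot}$, while
$M'\in\Ker i^!\subseteq\cq^{\bot}$. Thus $M'\in\cp^{\bot}\cap\cq^{\bot}=0$ and
$M\in\im i_*$.
\end{proof}

\section{Recollement of right bounded derived categories}\label{recollements}

\subsection{The criterion for dg categories}

The equivalence of 1) and 2) below is \cite[Theorem 1]{NS}.

\begin{theorem}\label{dg}
For a dg category $\ca$, these assertions are equivalent:
\begin{enumerate}[1)]
\item There are dg categories $\cb$ and $\cc$ such that $\cd^-\ca$ is a
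recollement of $\cd^-\cb$ and $\cd^-\cc$.
\item $\cd^-\ca$ contains sets of objects $\cp$ and $\cq$ with the following
properties:
\begin{enumerate}[2.1)]
\item Both sets are right bounded.
\item Both sets are dually right bounded.
\item Each $P\in\cp$ is compact in $\cd\ca$, and $\cp$ generates
$\Tria(\cp)\cap\cd^-\ca$ exhaustively to the left.
\item Each $Q\in\cq$ is compact in $\Tria(\cq)\cap\cd^-\ca$, and $\cq$
generates this category exhaustively to the left.
\item $(\cd\ca)(P[i],Q)$ vanishes whenever $P\in\cp$, $Q\in\cq$ and $i\in\Z$.
\item $\cd\ca$ is generated by $\cp\cup\cq$.
\end{enumerate}
\item Assertion 2) holds with the two requirements of exhaustive generation
omitted.
\end{enumerate}
\end{theorem}
\begin{proof}
$1)\Rightarrow2)$ The functors $j_!$ and $i_*$ of the recollement are
presentations of $\cp:=\{j_!(C^{\we})\}_{C\in\cc}$ and
$\cq:=\{i_*(B^{\we})\}_{B\in\cb}$. Proposition \ref{one} gives 2.1), 2.2),
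2.4) and the second half of 2.3). Proposition \ref{two} gives the first half
of 2.3), as well as 2.5) and 2.6).

$2)\Rightarrow3)$ is trivial.

$3)\Rightarrow1)$ By Lemma \ref{coproducts}, the objects of $\cp$ are compact
in $\Tria(\cp)\cap\cd^-\ca$. So $\cp$ and $\cq$ have presentations by
Proposition \ref{one}, and these are part of a recollement by Proposition
\ref{two}.
\end{proof}

\begin{remark}
A presentation $F$ induces isomorphisms
\[H^n\cb(B,B')\cong(\cd\ca)(F(B^{\we}),F(B'^{\we})[n]).\]
Hence $\cb$ and $\cc$ can be taken without cohomology in positive degrees
exactly when 3) can be met by sets such that $(\cd\ca)(S,S'[n])=0$ for $n>0$
whenever $S$ and $S'$ are both in $\cp$ or both in $\cq$. This recovers
\cite[Corollary 5]{NS}, where exhaustive generation was removed under that
additional assumption.
\end{remark}

\subsection{The criterion for algebras}

For algebras we only need a substitute for Proposition \ref{one}. Its first
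implication rests on K\"onig's test for bounded complexes of projectives
\cite[proof of Theorem 1]{Konig}, whose proof we include. The second is an
instance of the `way-out' argument of \cite[Proposition I.7.1]{Hartshorne}.

\begin{proposition}\label{three}
For algebras $A$, $B$ and an object $S\in\cd^-A$, these assertions are
equivalent:
\begin{enumerate}[1)]
\item $\{S\}$ has a presentation $F:\cd^-B\ra\cd^-A$.
\item $S$ is isomorphic to a bounded complex of projective modules,
$B\cong(\cd A)(S,S)$ as algebras and, for every set $\Lambda$, we have
$(\cd A)(S,S^{(\Lambda)}[i])=0$ for $i\neq0$ and the canonical map
$(\cd A)(S,S)^{(\Lambda)}\ra(\cd A)(S,S^{(\Lambda)})$ is bijective.
\end{enumerate}
\end{proposition}
\begin{proof}
$1)\Rightarrow2)$ By Lemma \ref{coproducts} we have
$F(B^{(\Lambda)})\cong S^{(\Lambda)}$ canonically. So full faithfulness gives
every condition except the first.

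Represent $S$ by a right bounded complex of projectives. Let $K_n$ be the
cokernel of $S^{-n-1}\ra S^{-n}$, and consider the module $K:=\coprod_nK_n$.
If $G$ is right adjoint to $F$, then $(\cd A)(S,K[n])\cong H^n(GK)$ vanishes
for all $n\geq n_0$, say. For these $n$, the chain map $S\ra K_n[n]$ given by
the projection $S^{-n}\ra K_n$ is null-homotopic. This means that the map
$K_n\ra S^{-n+1}$ induced by the differential is a split monomorphism. Hence
$K_n$ is projective and $H^{-n}S=0$ for $n\geq n_0$, and $S$ is
quasi-isomorphic to the bounded complex of projectives
$0\ra K_{n_0}\ra S^{-n_0+1}\ra\cdots$.

$2)\Rightarrow1)$ The dg algebra $\ce$ attached to $\{S\}$ has cohomology $B$,
concentrated in degree $0$. Its dg subalgebra
$\ce':=(\cdots\ra\ce^{-1}\ra Z^0\ce\ra0)$ comes with quasi-isomorphisms
$B\leftarrow\ce'\ra\ce$. Extension of scalars along a quasi-isomorphism is a
derived equivalence \cite[6.1]{Keller94}, so there is a triangle equivalence
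$\cd B\simeq\cd\ce$ taking $B$ to $\ce$. We use it to regard $L$ and $R$ as an
adjoint pair between $\cd B$ and $\cd A$. Then $LB\cong S$, the morphism
$\eta_B$ is invertible, and $H^n(RM)\cong(\cd A)(S,M[n])$.

Represent $S$ by a complex of projectives living in degrees $a,\dots,b$, where
$a\leq b$. For every $m\in\Z$ we have
\[L(\cd^{\leq m}B)\subseteq\cd^{\leq m+b}A,\qquad
R(\cd^{\leq m}A)\subseteq\cd^{\leq m-a}B,\]
by d\'evissage and by the formula for $H^n(RM)$, respectively. So the
adjunction restricts to the right bounded categories, and it remains to show
that $\eta_N$ is invertible for each $N\in\cd^-B$.

The hypotheses say that $(RS)^{(\Lambda)}\ra R(S^{(\Lambda)})$ is invertible.
Hence $\eta$ is invertible on free modules, and so on bounded complexes of
free modules. Represent $N$ by a right bounded complex of free modules and fix
$m\in\Z$. The components of degree $>m$ form a bounded subcomplex $N'$, and
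both $N/N'$ and $RL(N/N')$ lie in $\cd^{\leq m+b-a}B$. For $n>m+b-a+1$, the
inclusion $N'\ra N$ therefore identifies $H^n(\eta_N)$ with the isomorphism
$H^n(\eta_{N'})$. Since $m$ is arbitrary, $\eta_N$ is invertible.
\end{proof}

We arrive at \cite[Theorem 2]{NS}. Recall that the compact objects of $\cd A$
are, up to isomorphism, the bounded complexes of finitely generated projective
modules \cite[Proposition 6.4]{BN}.

\begin{theorem}\label{algebras}
For algebras $A$, $B$ and $C$, these assertions are equivalent:
\begin{enumerate}[1)]
\item $\cd^-A$ is a recollement of $\cd^-B$ and $\cd^-C$, in the order fixed
in subsection \ref{data}.
\item $\cd^-A$ contains objects $P$ and $Q$ such that:
\begin{enumerate}[2.1)]
\item The endomorphism algebras of $P$ and $Q$ are isomorphic to $C$ and $B$,
respectively.
\item $P$ can be represented by a bounded complex of finitely generated
projective modules, and $(\cd A)(P,P[i])=0$ for $i\neq0$.
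\item $Q$ can be represented by a bounded complex of projective modules and,
for every set $\Lambda$, we have $(\cd A)(Q,Q^{(\Lambda)}[i])=0$ for $i\neq0$
and the canonical map
$(\cd A)(Q,Q)^{(\Lambda)}\ra(\cd A)(Q,Q^{(\Lambda)})$ is bijective.
\item $(\cd A)(P,Q[i])$ vanishes for every integer $i$.
\item $\cd A$ is generated by $P\oplus Q$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
$1)\Rightarrow2)$ Put $P:=j_!(C)$ and $Q:=i_*(B)$. Proposition \ref{three}
gives 2.1), 2.3) and the vanishing in 2.2). Proposition \ref{two} gives 2.4),
2.5) and the compactness of $P$, which completes 2.2).

$2)\Rightarrow1)$ As $P$ is compact, 2.2) implies that 2.3) also holds with
$P$ in place of $Q$. Proposition \ref{three} provides presentations
$\cd^-C\ra\cd^-A$ of $\{P\}$ and $\cd^-B\ra\cd^-A$ of $\{Q\}$. They are part
of a recollement by Proposition \ref{two}.
\end{proof}

\end{document}
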